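\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\Lop}{\mathrm{Lop}}
\newcommand{\dT}{\partial_{\Theta}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
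\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Short proofs for weakly stable profile models]{Short proofs of existence and
transverse instability for weakly stable profile models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kilque studied multiphase geometric optics for weakly stable quasilinear hyperbolic
boundary value problems through simplified models of the profile equations. He showed
that a nonlinear model has a unique analytic solution, and that in two linearized models
a small transverse perturbation of the boundary data reaches the leading order. We give
short proofs of these results in the original function spaces. Existence follows from one
induction on Taylor coefficients, applied first in time and then in the normal variable.
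It needs neither an abstract Cauchy--Kovalevskaya theorem nor a fixed point theorem.
Instability follows, for both models at once, from the response to a boundary pulse
concentrated near one point.
\end{abstract}

\maketitle
\tableofcontents

We are concerned with the profile equations that govern highly oscillating solutions of a
weakly stable hyperbolic boundary value problem. When the Lopatinskii determinant vanishes
at a boundary frequency, waves of that frequency are amplified by one order of the
wavelength. If two such frequencies are present, resonances can send an amplified wave
back to the boundary, where it is amplified again.

Boundary amplification was first analyzed formally, in connection with Mach stems and
vortex sheets \cite{MR,AM}. Rigorous expansions with one boundary phase are due to
Coulombel and Gu\`es \cite{CG} for linear problems, to Coulombel, Gu\`es and Williams
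\cite{CGW} for semilinear ones, and to Coulombel and Williams \cite{CW} for quasilinear
ones. Williams \cite{Wi} exhibited repeated amplification in linear problems with large
oscillating coefficients. The quasilinear problem with two boundary phases was taken up by
Kilque \cite{K}, who derived the profile equations and proved existence and instability
for simplified models of them. We know of no other proofs of his results.

The present note has two parts: (i) a proof of the existence and uniqueness theorem
\cite[Theorem~3.20]{K}, which is presented there as the main result; and (ii) a proof of
the instability theorems \cite[Theorems~4.2 and~4.3]{K}. We take the models as they are
stated in \cite{K} and use none of its lemmas. As in \cite{K}, the results concern the
models and not the full profile system. We do not revisit the derivation of that system,
the preliminary existence result \cite[Proposition~3.9]{K}, or the discussion of gas
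dynamics.

For existence, \cite{K} works in three scales of analytic spaces. It solves the boundary
equations by a contraction in a space built on the Catalan numbers, and the interior
equations by the abstract Cauchy--Kovalevskaya theorem \cite{Nir,Nis,BG}. We observe that
both systems, nonlocal terms included, have the form
\[
  \partial_s u=\LL u+\dT \QQ(u,u)+h,
\]
where $\LL$ is of first order and $\QQ$ is bounded in one fixed Sobolev norm. Suitably
weighted partial sums of the Taylor series of $u$ then satisfy
$S_{N+1}\leq M+\gamma\delta(S_N+S_N^2)$, so they stay bounded if $\delta$ is small. This
solves both systems and gives analyticity in the evolution variable at the same time.

The ingredients of this argument are classical. Our weights are a form of the method of
majorants depending on the sum of the variables, for which see G\r{a}rding \cite{Ga} and
Wagschal \cite{Wa}. Our norms are generator functions in the sense of Grenier and Nguyen
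\cite{GN}. The compensation of a derivative by an integration is also the principle of
\cite{Uk} and \cite{K}. Uniqueness uses the iteration of Ovsyannikov \cite{Ov}, and the
idea of the small divisor bound \eqref{eq:m}, which we reprove, comes from
\cite[Theorem~3.1]{CW}. Our contribution is the reduction of the whole theorem to one
such estimate.

For instability, \cite{K} treats the first model by an explicit triple integral and the
second by two nested fixed points and trace estimates. Both models in fact split into
$3\times3$ transport systems of the same type. We force such a system by a pulse of width
$\tau$. At the center of the pulse, the outgoing trace equals $\tau^2$ times a positive
multiple of the product of two coupling coefficients, up to $o(\tau^2)$. Only the value
of the background solution at one boundary point matters. For the second model this gives
instability around every nonzero background.

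Section~\ref{s:not} collects what we need about the underlying problem.
Section~\ref{s:ex} proves existence and uniqueness, and Section~\ref{s:inst}, which is
independent of it, proves instability. Constants written $C$ may change from line to
line.

\section{Notation and assumptions}\label{s:not}

\subsection{Position of the problem}

Let $d\geq2$, $\omega_T:=(-\infty,T]\times\R^{d-1}$ and $\Omega_T:=\omega_T\times\R_+$.
We write $z'=(t,y)\in\omega_T$, $x=(y,x_d)$ and $z=(t,x)$. The models come from the
strictly hyperbolic $3\times3$ system
\[
 \begin{cases}
  L(u,\partial_z)u:=\partial_tu+\sum_{i=1}^dA_i(u)\,\partial_iu=0&\text{in }\Omega_T,\\
  Bu_{|x_d=0}=\epsilon^2G(z',z'\cdot\phi/\epsilon)+\epsilon^3H(z',z'\cdot\psi/\epsilon)
   &\text{on }\omega_T,
 \end{cases}
\]
with $u=0$ for $t\leq0$. The matrix $A_d(0)$ is invertible, and the uniform
Kreiss--Lopatinskii condition fails at the two independent frequencies
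$\phi,\psi\in\R^d$. The functions $G$ and $H$ are periodic in their last argument
$\Theta\in\T:=\R/2\pi\Z$. Fourier series in $\Theta$ are written
$u=\sum_\lambda u_\lambda e^{i\lambda\Theta}$, and $\jap{p}:=(1+|p|^2)^{1/2}$.

\subsection{Oscillations}

The resonances involve a third frequency $\nu=-\lambda_\phi\phi-\lambda_\psi\psi$, where
$\lambda_\phi,\lambda_\psi$ are nonzero integers. We use the following features of the
setting of \cite[Section~1]{K}.

Each $\zeta\in\{\phi,\psi,\nu\}$ lifts to three distinct real characteristic frequencies
$\zeta_j=(\zeta,\xi_j(\zeta))$. The wave of frequency $\zeta_j$ is transported by a
constant real field $X_{\zeta,j}=\partial_t-\mathbf{v}_{\zeta,j}\cdot\nabla_x$. The
coefficient of $\partial_d$ in $X_{\zeta,j}$ is positive for $j=1,3$ (incoming waves) and
negative for $j=2$ (outgoing waves).

To each $\zeta\in\{\phi,\psi\}$ are also attached a constant real field
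$X^{\Lop}_\zeta=\partial_t-\mathbf{v}^{\Lop}_\zeta\cdot\nabla_y$, a vector
$b_\zeta\in\R^2\setminus\{0\}$, and two real numbers $p_{\zeta,1},p_{\zeta,3}$, written
$e_{\zeta,j}\cdot r_{\zeta,j}$ in \cite{K}. We set
\[
 \delta^j_\zeta:=\frac{\xi_j(\zeta)-\xi_2(\zeta)}{\xi_3(\zeta)-\xi_1(\zeta)}\neq0,
 \qquad j=1,3.
\]

\begin{assumption}[small divisors, as in \cite{K}]
There are $c>0$ and $m_0\geq0$ such that
$|\det L(0,\lambda\zeta_1+\mu\zeta_3)|\geq c\,|(\lambda,\mu)|^{-m_0}$ for
$\zeta=\phi,\psi$ and all nonzero integers $\lambda,\mu$.
\end{assumption}

Since $\det L(0,(k\zeta,\xi))=\det A_d(0)\prod_j(\xi-k\xi_j(\zeta))$, this determinant
is a nonzero constant times $\lambda\mu(\lambda\delta^1_\zeta+\mu\delta^3_\zeta)$.
Therefore
\begin{equation}\label{eq:sd}
 |\lambda\delta^1_\zeta+\mu\delta^3_\zeta|^{-1}\leq C\,|(\lambda,\mu)|^{\tilde m_0},
 \qquad\lambda,\mu\in\Z\setminus\{0\},
\end{equation}
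holds with $\tilde m_0=m_0+2$. Fix any $\tilde m_0\geq0$ for which \eqref{eq:sd} holds,
put $\ell:=\tilde m_0+2$, and fix an integer $d^*>\ell+d/2$. This covers every choice of
$d^*$ allowed in \cite{K}.

\section{Existence of an analytic solution}\label{s:ex}

\subsection{Simplified model}

The model of \cite[Section~3.4]{K} involves the bilinear operators
\[
 \F_\zeta[u,v]:=\sum_{\lambda\mu(\lambda+\mu)\neq0}
 \frac{i\,u_\lambda v_\mu}{\lambda\delta^1_\zeta+\mu\delta^3_\zeta}\,
 e^{i(\lambda+\mu)\Theta},
 \qquad
 \J[u,v]:=\sum_{\lambda\neq0}u_\lambda v_\lambda\,e^{i\lambda\Theta}.
\]
The boundary amplitudes $a^n_\zeta(t,y,\Theta)$, for $n\geq1$ and $\zeta=\phi,\psi$,
satisfy
\begin{equation}\label{eq:a}
\begin{gathered}
 X^{\Lop}_\zeta a^n_\zeta+D^{\Lop}_\zeta\,\dT(a^1_\zeta a^n_\zeta)
 +\mathbf{w}_\zeta\,\F_\zeta[\dT a^1_\zeta,\dT a^n_\zeta]
 =H^n_\zeta+K^{\Lop}_\zeta\sum_{k=1}^{n-1}\dT(a^k_\phi a^{n-k}_\psi),\\
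 (a^n_\zeta)_{|t=0}=0.
\end{gathered}
\end{equation}
The incoming profiles $\sigma^n_\iota(t,x,\Theta)$, for $n\geq1$ and
$\iota=(\zeta,j)\in\{\phi,\psi,\nu\}\times\{1,3\}$, satisfy
\begin{equation}\label{eq:s}
\begin{gathered}
 X_\iota\sigma^n_\iota+D_\iota\,\dT(\sigma^1_\iota\sigma^n_\iota)
 +\sum_{\iota',\iota''}J_{\iota'}^{\iota''}\,\dT\J[\sigma^1_{\iota'},\sigma^n_{\iota''}]
 =K_\iota\sum_{\iota',\iota''}\sum_{k=1}^{n-1}
 \dT(\sigma^k_{\iota'}\sigma^{n-k}_{\iota''}),\\
 (\sigma^n_{\zeta,j})_{|x_d=0}=p_{\zeta,j}\,a^n_\zeta+g^n_{\zeta,j},
\end{gathered}
\end{equation}
where the term $p_{\zeta,j}a^n_\zeta$ is absent for $\zeta=\nu$. The coefficients
$D,\mathbf{w},J,K$ are arbitrary constants. We denote by
$\ba,\bs,\mathbf{H},\mathbf{g}$ the corresponding vector valued sequences indexed by $n$.

\subsection{Functional framework}

We first recall the spaces in which the theorem is stated. For a function of
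$(y,\Theta)\in\R^{d-1}\times\T$, let
\[
 \|u\|_{Y_s}^2:=\sum_{\lambda\in\Z}\int_{\R^{d-1}}e^{2s|(\lambda,\eta)|}
 \jap{(\lambda,\eta)}^{2d^*}|\widehat{u_\lambda}(\eta)|^2\,d\eta,
\]
so that $Y_0=H^{d^*}$. The space $E_1$ consists of the functions that are analytic from
$\{|t|<1-s\}$ to $Y_s$ for each $s\in(0,1)$ and satisfy
\[
 \tn{u}_{E_1}:=\sup_{0<s<1,\ m\geq0}\frac{(1-s)^{m+1}\,4^m}{m!\,\binom{2m}{m}}\,
 \|\partial_t^mu_{|t=0}\|_{Y_s}<\infty.
\]
With $\partial^\alpha=\partial^\alpha_{t,y,\Theta}$, the space $X_r$ is defined by
\[
 \tn{u}_{X_r}:=\sup_{\alpha\in\N^{d+1}}
 \frac{r^{|\alpha|}(|\alpha|^{2d+1}+1)}{\alpha!}\,
 \|\partial^\alpha u_{|t=0}\|_{H^{d^*}}<\infty.
\]
The spaces $\E_1$ and $\X_r$ of sequences $u=(u^n)_{n\geq1}$ have the norms
\[
 \tn{u}^2_{\E_1}:=\sum_{n\geq1}e^{2n}\jap{n}^{2d^*}\tn{u^n}^2_{E_1},\qquad
 \tn{u}^2_{\X_r}:=\sum_{n\geq1}e^{2rn}\jap{n}^{2d^*}\tn{u^n}^2_{X_r}.
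\]
For vector valued sequences one adds the squared norms of the components.

\begin{remark}
The norm of $X_r$ depends only on the Taylor series at $t=0$. For $X_r$ to be a Banach
space, as it is taken to be in \cite{K}, functions with the same Taylor series must be
identified. We therefore regard its elements as power series in $t$. These series
converge for $|t|<r$, and an equation that holds between them holds pointwise for their
sums.
\end{remark}

All our estimates are made in the following simpler norms.

\begin{definition}
Let $\kappa\in[0,1]$. For a sequence $u=(u^n)_{n\geq1}$ of power series in $t$ with
coefficients in $H^\infty(\R^{d-1}\times\T)$, set
\[
 |u|^2:=\sum_{n\geq1}e^{2\kappa n}\jap{n}^{2d^*}\|u^n_{|t=0}\|^2_{H^{d^*}},\qquad
 [u]_k:=\sum_{|\alpha|=k}\frac{|\partial^\alpha u|}{\alpha!},\qquad
 \|u\|_r:=\sum_{k\geq0}r^k[u]_k.
\]
For $r>0$, the sequences with $\|u\|_r<\infty$ form a Banach space $W_r$.
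\end{definition}

We specify $\kappa$ when it matters. The norm $\|u\|_r$ is nondecreasing in $r$ and
$\kappa$. If $\partial$ is one of the derivatives $\partial_t,\partial_{y_i},\dT$, the
definition gives
\begin{equation}\label{eq:der}
 [\partial u]_k\leq(k+1)\,[u]_{k+1}.
\end{equation}

\begin{lemma}\label{l:comp}
If $\kappa\leq r$, then $\|u\|_r\leq C\,\tn{u}_{\X_r}$ with $C=C(d)$. If $r\leq\kappa$
and $r<r'$, then $\tn{u}_{\X_r}\leq C\,\|u\|_{r'}$ with $C=C(d,r,r')$.
\end{lemma}

\begin{proof}
In the first case,
$r^{|\alpha|}|\partial^\alpha u|/\alpha!\leq\tn{u}_{\X_r}/(|\alpha|^{2d+1}+1)$, which is
summable over $\N^{d+1}$. In the second, use $r^k(k^{2d+1}+1)\leq C(r')^k$, bound the
supremum over $\alpha$ by the sum, and apply the triangle inequality in $\ell^2$ with
respect to $n$.
\end{proof}

\subsection{Structure of the model and main result}

\begin{lemma}\label{l:struct}
The evolution equations in \eqref{eq:a}, with $s=t$ and $h=\mathbf{H}$, and in
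\eqref{eq:s}, with $s=x_d$ and $h=0$, can each be written as
\begin{equation}\label{eq:abs}
 \partial_su=\LL u+\dT\QQ(u,u)+h.
\end{equation}
Here $\LL$ is linear, $\QQ$ is bilinear, neither involves $s$ or $\partial_s$, and
\begin{equation}\label{eq:LQ}
 [\LL u]_k\leq\gamma\,(k+1)\,[u]_{k+1},\qquad
 [\QQ(u,v)]_k\leq\gamma\sum_{i+j=k}[u]_i\,[v]_j,
\end{equation}
with a constant $\gamma\geq1$ independent of $k\geq0$ and $\kappa\in[0,1]$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:s} by the nonzero coefficient of $\partial_d$ in $X_\iota$. In both
systems $\LL$ is then a combination of first order derivatives with constant
coefficients, and its estimate follows from \eqref{eq:der}.

Let $\BB_{\mathsf m}[u,v]:=\sum_{\lambda,\mu}\mathsf{m}(\lambda,\mu)\,u_\lambda v_\mu\,
e^{i(\lambda+\mu)\Theta}$. The usual product corresponds to $\mathsf{m}=1$, and
$\F_\zeta[\dT u,\dT v]=\dT\BB_{\mathsf m}[u,v]$ for
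\[
 \mathsf{m}(\lambda,\mu)=
 \frac{-\lambda\mu}{(\lambda+\mu)(\lambda\delta^1_\zeta+\mu\delta^3_\zeta)}
 \quad\text{if }\lambda\mu(\lambda+\mu)\neq0,\qquad
 \mathsf{m}(\lambda,\mu)=0\quad\text{otherwise}.
\]
This gives the form \eqref{eq:abs}. Each component of $\QQ$ is a finite linear
combination of the maps
\begin{equation}\label{eq:maps}
 (u,v)\mapsto\big(\BB[u^1,v^n]\big)_{n\geq1},\qquad
 (u,v)\mapsto\Big(\sum_{k=1}^{n-1}\BB[u^k,v^{n-k}]\Big)_{n\geq1},
\end{equation}
applied to components of its arguments, where $\BB$ is $\J$ or one of the
$\BB_{\mathsf m}$ above.

\emph{Step 1: each $\BB$ is bounded on $H^{d^*}$.} The multipliers satisfy
\begin{equation}\label{eq:m}
 |\mathsf{m}(\lambda,\mu)|\leq C\min(\jap{\lambda},\jap{\mu})^\ell.
\end{equation}
This is clear for $\mathsf{m}=1$. For the others, if
$|\lambda\delta^1_\zeta|\geq2|\mu\delta^3_\zeta|$, then
$|\mathsf{m}|\leq2|\mu|/|\delta^1_\zeta|$. If not, then $|\lambda|\leq C|\mu|$, and
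\eqref{eq:sd} gives $|\mathsf{m}|\leq C|\mu|^\ell$. Exchanging the roles of $\lambda$ and
$\mu$ proves \eqref{eq:m}. For $p=(\lambda,\eta)$ and $q=(\mu,\eta')$ in
$\Z\times\R^{d-1}$ it follows that
\[
 \jap{p+q}^{d^*}|\mathsf{m}(\lambda,\mu)|\leq
 C\big(\jap{p}^{d^*}\jap{q}^{\ell}+\jap{p}^{\ell}\jap{q}^{d^*}\big).
\]
Since $d^*-\ell>d/2$, the Cauchy--Schwarz inequality gives
$\|\jap{\cdot}^\ell\,\widehat v\|_{L^1}\leq C\|v\|_{H^{d^*}}$. Young's inequality
$L^2*L^1\subset L^2$ now shows that $\BB_{\mathsf m}$ is bounded.

The terms of $\J[u,v]$ are orthogonal in $H^{d^*}$. Each is the product of
$u_\lambda e^{i\lambda\Theta}$ with the function $v_\lambda$, which is constant in
$\Theta$ and has norm at most $\|v\|_{H^{d^*}}$. By the case $\mathsf{m}=1$, the term has
norm at most $C\|u_\lambda e^{i\lambda\Theta}\|_{H^{d^*}}\|v\|_{H^{d^*}}$. Summing the
squares shows that $\J$ is bounded.

\emph{Step 2: the maps \eqref{eq:maps} are bounded for $|\cdot|$, uniformly in $\kappa$.}
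For the first map, use $\|u^1_{|t=0}\|_{H^{d^*}}\leq|u|$. For the second, use
\[
 e^{\kappa n}\jap{n}^{d^*}\leq C\,e^{\kappa k}e^{\kappa(n-k)}
 \big(\jap{k}^{d^*}+\jap{n-k}^{d^*}\big)
\]
and the inequalities of Young and Cauchy--Schwarz again, now in the variable $n$.

\emph{Step 3: derivatives.} Each $\BB_{\mathsf m}$ obeys the Leibniz formula
\[
 \frac{\partial^\alpha\BB[u,v]}{\alpha!}=\sum_{\beta\leq\alpha}
 \BB\Big[\frac{\partial^\beta u}{\beta!},
 \frac{\partial^{\alpha-\beta}v}{(\alpha-\beta)!}\Big].
\]
Since $\dT\J[u,v]=\J[\dT u,v]$, the operator $\J$ obeys it with the sum restricted to the
terms in which all $\Theta$ derivatives fall on $u$. Apply Step~2 to each term and sum
over $|\alpha|=k$.
\end{proof}

The next statement is \cite[Theorem~3.20]{K}.

\begin{theorem}\label{t:ex}
Given $M_0,M_1>0$, there are $r_1\in(0,1)$ and $\delta>0$ with the following property. If
$\tn{\mathbf{H}}_{\E_1^2}<M_0$ and $\tn{\mathbf{g}}_{\X^6_{r_1}}<M_1$, then
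\eqref{eq:a}--\eqref{eq:s} has exactly one solution such that
\[
 \ba\in\X^2_{r_1},\qquad
 \bs\in\mathcal{C}^1\big((-\delta(r_1-r),\delta(r_1-r)),\X_r^6\big)
 \quad\text{for all }r\in(0,r_1).
\]
\end{theorem}

\subsection{Taylor coefficients for the boundary and incoming equations}

A formal series $u=\sum_mu_ms^m$ solves \eqref{eq:abs} with $h=\sum_mh_ms^m$ if and only
if
\begin{equation}\label{eq:rec}
 (m+1)\,u_{m+1}=\LL u_m+\dT\sum_{p+q=m}\QQ(u_p,u_q)+h_m,\qquad m\geq0.
\end{equation}
In this subsection the subscripts $m,p,q$ refer to Taylor coefficients.

\begin{proposition}\label{p:key}
Let $0<R\leq1$, and let $(u_m)$ satisfy \eqref{eq:rec} with
$\|u_0\|_R+\sum_mR^m\|h_m\|_R\leq M$. Put $\delta:=\big(2\gamma(1+2M)\big)^{-1}$. Then
\[
 \sum_{m\geq0}\big(\delta(R-r)\big)^m\,\|u_m\|_r\leq2M\qquad\text{for all }r\in(0,R).
\]
\end{proposition}

\begin{proof}
Define
\[
 w_{m,k}:=\delta^mR^{m+k}\binom{m+k}{k}^{-1},\qquad
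 S_N:=\sum_{m=0}^N\sum_{k\geq0}w_{m,k}\,[u_m]_k.
\]
The weights satisfy
\begin{equation}\label{eq:w}
 \frac{k+1}{m+1}\,w_{m+1,k}=\delta\,w_{m,k+1},\qquad
 w_{p+q,i+j}\leq w_{p,i}\,w_{q,j},\qquad
 w_{m,k}\geq\big(\delta(R-r)\big)^mr^k.
\end{equation}
The first relation is a direct computation. The second follows from Vandermonde's
identity, and the third from the binomial expansion of $((R-r)+r)^{m+k}$.

Combining \eqref{eq:rec}, \eqref{eq:der}, \eqref{eq:LQ}, the first two relations in
\eqref{eq:w} and the bound $w_{m+1,k}\leq R^{m+k}$, we get
\[
 w_{m+1,k}[u_{m+1}]_k\leq\gamma\delta\Big(w_{m,k+1}[u_m]_{k+1}
 +\sum_{\substack{p+q=m\\ i+j=k+1}}w_{p,i}[u_p]_i\;w_{q,j}[u_q]_j\Big)+R^{m+k}[h_m]_k.
\]
Sum over $m\leq N$ and $k\geq0$, and add $S_0=\|u_0\|_R$. The result is
\[
 S_{N+1}\leq M+\gamma\delta\,(S_N+S_N^2).
\]
Since $S_0\leq M$ and $\gamma\delta\,(2M+4M^2)=M$, induction gives $S_N\leq2M$ for all
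$N$. The third relation in \eqref{eq:w} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
\emph{Step 1: boundary equations.} Take $\kappa=1$ and $R=1/(4d)$. We use
$\varrho^k\leq2^kk!\,e^{\varrho/2}$ for $\varrho\geq0$, the definition of $E_1$ with
$s=1/2$, and $\binom{2m}{m}\leq4^m$. For $\beta\in\N^d$ with $|\beta|=k$, they give
\[
 \|\partial_t^m\partial_{y,\Theta}^\beta H^n_{|t=0}\|_{H^{d^*}}
 \leq2^kk!\,\|\partial_t^mH^n_{|t=0}\|_{Y_{1/2}}
 \leq2^kk!\;2^{m+1}m!\;\tn{H^n}_{E_1}.
\]
Write $\mathbf{H}=\sum_mh_mt^m$ with coefficients independent of $t$. As
$\sum_{|\beta|=k}k!/\beta!=d^k$,
\[
 \sum_mR^m\|h_m\|_R\leq2M_0\sum_m(2R)^m\sum_k(2dR)^k\leq8M_0.
\]
The recursion \eqref{eq:rec} with $\ba_0=0$ defines the only power series
$\ba=\sum_m\ba_mt^m$ that solves \eqref{eq:a}. Apply Proposition~\ref{p:key} with
$M=8M_0$ and $r=R/2$, call $\delta_0$ the resulting constant, and set
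$r_1:=\delta_0R/4$. Then
\[
 \|\ba\|_{2r_1}=\sum_m(2r_1)^m\|\ba_m\|_{2r_1}
 \leq\sum_m(\delta_0R/2)^m\|\ba_m\|_{R/2}\leq16M_0.
\]
By Lemma~\ref{l:comp}, $\ba\in\X^2_{r_1}$.

\emph{Step 2: incoming equations.} By \eqref{eq:der}, \eqref{eq:LQ} and the inequality
$(k+1)r^k(r'-r)\leq(r')^{k+1}$, we have for $0<r<r'$ and any $\kappa\in[0,1]$
\begin{equation}\label{eq:cauchy}
 \|\LL u\|_r\leq\frac{\gamma\,\|u\|_{r'}}{r'-r},\qquad
 \|\dT\QQ(u,v)\|_r\leq\frac{\gamma\,\|u\|_{r'}\|v\|_{r'}}{r'-r}.
\end{equation}
Now take $\kappa=R=r_1$. By Step~1 and Lemma~\ref{l:comp}, the boundary value $\bs_0$
prescribed in \eqref{eq:s} satisfies $\|\bs_0\|_{r_1}\leq C(M_0+M_1)=:M$. Define $\bs_m$
by \eqref{eq:rec} with $h=0$, and let $\delta$ be given by Proposition~\ref{p:key}.

Let $I$ be a compact subinterval of $(-\delta(r_1-r),\delta(r_1-r))$ containing $0$.
Choose $r'\in(r,r_1)$ such that $|x_d|<\delta(r_1-r')$ on $I$. By the proposition,
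$\bs:=\sum_m\bs_mx_d^m$ is analytic near $I$ with values in $W_{r'}$, hence with values
in $\X^6_r$ by Lemma~\ref{l:comp}. By \eqref{eq:cauchy}, the series may be substituted
term by term in \eqref{eq:abs}. So $\bs$ solves \eqref{eq:s}.

\emph{Step 3: uniqueness.} The amplitude $\ba$ is unique by Step~1. Let $\tilde\bs$ be a
second solution of \eqref{eq:s} in the stated class. Fix $r$ and $I$ as above and take
$\kappa=r$, so that $\bs,\tilde\bs\in\mathcal{C}^1(I,W_r)$ by Lemma~\ref{l:comp}. The
difference $v:=\bs-\tilde\bs$ solves
$v'=\LL v+\dT\QQ(\bs,v)+\dT\QQ(v,\tilde\bs)$. By \eqref{eq:cauchy}, there is $K$ such
that
\[
 \|v'(s)\|_\rho\leq\frac{K}{\rho'-\rho}\,\|v(s)\|_{\rho'}
 \qquad\text{for }s\in I\text{ and }0<\rho<\rho'\leq r.
\]
Suppose that $v(s_0)=0$. Integrate this inequality $N$ times from $s_0$, raising the
radius by $r/(2N)$ each time. We obtain
\[
 \|v(s)\|_{r/2}\leq\frac{1}{N!}\Big(\frac{2NK|s-s_0|}{r}\Big)^N\sup_I\|v\|_r
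 \leq\Big(\frac{2eK|s-s_0|}{r}\Big)^N\sup_I\|v\|_r.
\]
Letting $N\to\infty$ gives $v(s)=0$ for $|s-s_0|<r/(2eK)$. Starting from $s_0=0$,
finitely many such steps cover $I$.
\end{proof}

\section{Instability}\label{s:inst}

\subsection{Linearization around a particular solution}

The models of \cite[Section~4]{K} are obtained by linearizing around the one phase
solution that corresponds to $H=0$. The leading amplitude $\bar a$ of that solution and
its incoming profiles $\bar\sigma_1,\bar\sigma_3$ are real valued and vanish for
$t\leq0$. With suitable real constants $D,\mathbf{w},D_j$, they solve
\begin{gather}
 X^{\Lop}_\phi\bar a+D\,\dT(\bar a^2)+\mathbf{w}\,\F_\phi[\dT\bar a,\dT\bar a]
 =-b_\phi\cdot\dT G,\label{eq:bga}\\
 X_{\phi,j}\bar\sigma_j+D_j\,\bar\sigma_j\dT\bar\sigma_j=0,\qquad
 (\bar\sigma_j)_{|x_d=0}=p_{\phi,j}\,\bar a,\qquad j=1,3.\label{eq:bgs}
\end{gather}
By \cite[Theorem~1.10]{CW}, for each real $G\in H^\infty(\R^d\times\T)$ vanishing for
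$t\leq0$, there is $T>0$ such that these equations have a unique solution in
$\mathcal{C}^\infty((-\infty,T],H^\infty)$. We call it the \emph{background}. As in
\cite{K}, this result serves to define the coefficients of the models.

The unknowns are the first correctors $a,\sigma_{\psi,1},\sigma_{\nu,2},\sigma_{\psi,2}$,
which carry a superscript $2$ in \cite{K}. They vanish for $t\leq0$, and in both models
\begin{equation}\label{eq:bd}
 X^{\Lop}_\psi a=-b_\psi\cdot\dT H,\qquad(\sigma_{\psi,1})_{|x_d=0}=p_{\psi,1}\,a.
\end{equation}
The \emph{first model} adds, for all nonzero integers $\lambda$, the equations
\begin{equation}\label{eq:M1}
\begin{cases}
 X_{\psi,1}\sigma_{\psi,1,\lambda}=0,\\[2pt]
 X_{\nu,2}\sigma_{\nu,2,\lambda}+i\lambda\,J^{\phi,1}_{\psi,1}\,
  \bar\sigma_{1,-\lambda\lambda_\phi}\,\sigma_{\psi,1,-\lambda\lambda_\psi}=0,\\[2pt]
 X_{\psi,2}\sigma_{\psi,2,\lambda}+\mathbf{1}_{\lambda=k\lambda_\psi}\,ik\,
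  J^{\phi,3}_{\nu,2}\,\bar\sigma_{3,-k\lambda_\phi}\,\sigma_{\nu,2,-k}=0,
\end{cases}
\end{equation}
where the last term is present only if $k=\lambda/\lambda_\psi$ is an integer. Solutions
are taken with $a_\lambda\in L^2(\omega_T)$ and with each interior Fourier coefficient in
$\mathcal{C}(\R_+,L^2(\omega_T))$. The \emph{second model} adds instead
\begin{equation}\label{eq:M2}
\begin{cases}
 X_{\psi,1}\sigma_{\psi,1}+J^{\phi,1}_{\nu,2}\,\dT\J[\bar\sigma_1,\sigma_{\nu,2}]=0,\\[2pt]
 X_{\nu,2}\sigma_{\nu,2}+J^{\phi,1}_{\psi,1}\,\dT\J[\bar\sigma_1,\sigma_{\psi,1}]
  +J^{\phi,3}_{\psi,2}\,\dT\J[\bar\sigma_3,\sigma_{\psi,2}]=0,\\[2pt]
 X_{\psi,2}\sigma_{\psi,2}+J^{\phi,3}_{\nu,2}\,\dT\J[\bar\sigma_3,\sigma_{\nu,2}]=0,
\end{cases}
\end{equation}
with all unknowns in $\mathcal{C}^1([0,T],H^\infty)$.

In the linearized profile system, the trace of $\sigma_{\psi,2}$ is a source term for the
leading amplitude of frequency $\psi$. The leading profiles can thus all vanish only if
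this trace does. Instability of a model, in the sense of \cite{K}, is the existence of
$H$ for which the trace is nonzero.

\begin{assumption}[nonzero coupling]\label{a:nd}
$J^{\phi,1}_{\psi,1}\,J^{\phi,3}_{\nu,2}\,p_{\phi,1}\,p_{\phi,3}\,p_{\psi,1}\neq0$.
\end{assumption}

\begin{remark}
This condition is tacit in \cite{K}, where the lower bound for the trace vanishes without
it. It is also necessary. If $p_{\psi,1}=0$, the interior problem has zero data. If
$p_{\phi,j}=0$, then $\bar\sigma_j=0$. So if one of the first four factors vanishes,
either $\sigma_{\psi,2}$ or the pair $(\sigma_{\nu,2},\sigma_{\psi,2})$ solves a
homogeneous outgoing system with zero initial data. In every case $\sigma_{\psi,2}=0$.
\end{remark}

\subsection{Instability on the simplified models}

The next statement contains \cite[Theorems~4.2 and~4.3]{K}, in whose proofs the
background is chosen together with $H$.

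\begin{theorem}\label{t:inst}
Let Assumption~\ref{a:nd} hold.
\begin{enumerate}
\item[(i)] If $\bar a_{\lambda_\phi}\not\equiv0$ on $\omega_T$, there is a real
$H\in\mathcal{C}_c^\infty((0,\infty)\times\R^{d-1}\times\T)$ for which
\eqref{eq:bd}--\eqref{eq:M1} has a unique solution, and this solution satisfies
$(\sigma_{\psi,2,\lambda_\psi})_{|x_d=0}\not\equiv0$.
\item[(ii)] If $\bar a\not\equiv0$ on $\omega_T\times\T$, there is $H$ in the same class
for which \eqref{eq:bd}, \eqref{eq:M2} has a unique solution, and this solution satisfies
$(\sigma_{\psi,2})_{|x_d=0}\not\equiv0$.
\item[(iii)] There is $G$ whose background satisfies the hypotheses of \textup{(i)} and
\textup{(ii)}, however small $T$ is.
\end{enumerate}
\end{theorem}

Both models split into systems on $\Omega_T$ of the form
\begin{equation}\label{eq:3}
\begin{gathered}
 X_1u_1=c_{12}u_2,\qquad X_2u_2=c_{21}u_1+c_{23}u_3,\qquad X_3u_3=c_{32}u_2,\\
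 (u_1)_{|x_d=0}=f,\qquad u_{|t\leq0}=0,
\end{gathered}
\end{equation}
where $(X_1,X_2,X_3):=(X_{\psi,1},X_{\nu,2},X_{\psi,2})$ and the $c_{ij}$ are smooth and
bounded with all their derivatives. Fix $\chi\in\mathcal{C}_c^\infty(\R^d)$, supported in
the unit ball, with $0\leq\chi\leq1$ and $\chi(0)=1$.

\begin{lemma}\label{l:pulse}
For $f\in\mathcal{C}^\infty_c((0,\infty)\times\R^{d-1})$, system \eqref{eq:3} has a
unique bounded continuous solution, which is smooth and compactly supported in
$\Omega_T$. Let $z_0=(z_0',0)$, where $z_0'=(t_0,y_0)$ and $0<t_0\leq T$. If
$f(z')=\chi((z'-z_0')/\tau)$ with $0<\tau<t_0$, then
\[
 \lim_{\tau\to0}\tau^{-2}u_3(z_0)=c_\chi\,c_{21}(z_0)\,c_{32}(z_0)
\]
for a constant $c_\chi>0$.
\end{lemma}

\begin{proof}
Write $X_j=V_j\cdot\nabla_z$, so that the time component of $V_j$ is $1$. For $g$
vanishing when $t\leq0$ and extended by zero to $x_d<0$, let
$I_jg(z):=\int_0^\infty g(z-sV_j)\,ds$. Integration along characteristics turns
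\eqref{eq:3} into
\[
 u=u^0+\mathcal{K}u,\qquad
 \mathcal{K}u:=\big(I_1(c_{12}u_2),\ I_2(c_{21}u_1+c_{23}u_3),\ I_3(c_{32}u_2)\big),
\]
where $u^0=(u^0_1,0,0)$ and $u_1^0$ solves $X_1u^0_1=0$ with trace $f$.

The $I_j$ commute with derivatives in $(t,y)$. For the norm
$\sum_{|\alpha|\leq k}\sup e^{-\Lambda t}|\partial^\alpha_{t,y}u|$, the operator
$\mathcal{K}$ therefore has norm at most $C_k/\Lambda$. Taking $\Lambda$ large, we see
that $u=\sum_n\mathcal{K}^nu^0$ is the unique bounded continuous solution, that
$\sup|u|\leq C\sup|f|$, and that $u$ has continuous tangential derivatives of all orders.
The equations express $\partial_du$ through $u$ and its tangential derivatives, so $u$ is
smooth. All terms of the series are supported in one compact subset of $\Omega_T$, because
the speeds are finite.

Now let $f$ be the pulse. Then $u$ is bounded uniformly in $\tau$ and vanishes for
$t\leq t_0-\tau$. On $\{t\leq t_0\}$, each $I_j$ thus gains a factor $\tau$ in the
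supremum norm. This gives first $u_1-u_1^0=O(\tau)$ and $u_3=O(\tau)$, and then
\[
 u_2=I_2(c_{21}u_1^0)+O(\tau^2),\qquad
 u_3=I_3\big(c_{32}\,I_2(c_{21}u^0_1)\big)+O(\tau^3).
\]
We have $u_1^0(z)=U((z-z_0)/\tau)$, where $X_1U=0$ in $\{x_d\geq0\}$ and
$U_{|x_d=0}=\chi$. Since $X_2$ and $X_3$ are outgoing, the point
$Z(s,s'):=-sV_3-s'V_2$ lies in $\{x_d\geq0\}$ for $s,s'\geq0$. After rescaling,
\[
 \tau^{-2}u_3(z_0)=\int_0^\infty\!\!\int_0^\infty c_{32}(z_0-\tau sV_3)\,
 c_{21}\big(z_0+\tau Z(s,s')\big)\,U\big(Z(s,s')\big)\,ds'\,ds+O(\tau).
\]
The function $U\circ Z$ is continuous and nonnegative, equals $1$ at the origin, and
vanishes for $s+s'\geq1$. The limit follows, with $c_\chi:=\iint U\circ Z>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inst}]
In case (i), set $\lambda:=\lambda_\psi$ and choose $z_0'$ with
$\bar a_{\lambda_\phi}(z_0')\neq0$. The triple
$u=(\sigma_{\psi,1,\lambda},\sigma_{\nu,2,-1},\sigma_{\psi,2,\lambda})$ obeys
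\eqref{eq:3} with
\[
 c_{12}=c_{23}=0,\qquad c_{21}=iJ^{\phi,1}_{\psi,1}\,\bar\sigma_{1,\lambda_\phi},\qquad
 c_{32}=-iJ^{\phi,3}_{\nu,2}\,\bar\sigma_{3,-\lambda_\phi}.
\]
Since $\bar a$ is real, we also have $\bar a_{-\lambda_\phi}(z_0')\neq0$.

In case (ii), note that $\bar a$ has zero mean in $\Theta$ by \eqref{eq:bga}. Choose
$\lambda\neq0$ and $z_0'$ with $\bar a_\lambda(z'_0)\neq0$. The triple
$u=(\sigma_{\psi,1,\lambda},\sigma_{\nu,2,\lambda},\sigma_{\psi,2,\lambda})$ obeys a
system \eqref{eq:3} in which
\[
 c_{21}=-i\lambda J^{\phi,1}_{\psi,1}\,\bar\sigma_{1,\lambda},\qquad
 c_{32}=-i\lambda J^{\phi,3}_{\nu,2}\,\bar\sigma_{3,\lambda}.
\]

In both cases $t_0>0$, and the boundary condition in \eqref{eq:bgs} together with
Assumption~\ref{a:nd} gives $c_{21}(z_0)c_{32}(z_0)\neq0$. By Lemma~\ref{l:pulse}, there
is a pulse $f$ for which $u_3(z_0)\neq0$. Set
\[
 H:=-\frac{2\sin(\lambda\Theta)}{\lambda\,p_{\psi,1}}\,\big(X^{\Lop}_\psi f\big)\,
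 \frac{b_\psi}{|b_\psi|^2}.
\]
Then \eqref{eq:bd} forces $p_{\psi,1}\,a=2f\cos(\lambda\Theta)$. The triples associated
with $\pm\lambda$ thus have boundary value $f$, and all other harmonics have zero data.
Lemma~\ref{l:pulse} provides a smooth, compactly supported solution with finitely many
harmonics. It belongs to the required class and satisfies
$\sigma_{\psi,2,\lambda}(z_0)\neq0$.

This solution is the only one. In case (i), the system is a triangular chain of constant
coefficient transport equations, each of which determines its unknown along
characteristics. In case (ii), the Fourier coefficients of any solution are bounded and
continuous, so the uniqueness in Lemma~\ref{l:pulse} applies.

For (iii), we prescribe $\bar a$ and deduce $G$. Choose a real
$\chi_0\in\mathcal{C}^\infty_c(\R^d)$ that vanishes for $t\leq0$ and satisfies
$\chi_0(t,0)>0$ for $0<t<1$. Put $\bar a:=\chi_0\cos(\lambda_\phi\Theta)$. The left side
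of \eqref{eq:bga} is then a real trigonometric polynomial in $\Theta$ with zero mean. Its
coefficients belong to $\mathcal{C}^\infty_c(\R^d)$ and vanish for $t\leq0$. Since
$b_\phi\neq0$, it equals $-b_\phi\cdot\dT G$ for an admissible $G$. By uniqueness,
$\bar a$ is the amplitude of the corresponding background. Finally,
$\bar a_{\lambda_\phi}=\chi_0/2$ does not vanish identically on $\omega_T$ for any $T>0$.
\end{proof}

\end{document}
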